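# A short proof of Elkner's theorem on involutions of minuscule Kirillov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkner proved that the coinvariant ring of a minuscule Kirillov algebra, for an involution induced by a real structure, is the equivariant cohomology of a real partial flag variety. We deduce the full theorem from two short lemmas, with no reference to Dynkin types. The main step lifts an involution of the root system to the group. The symmetry of the Killing form shows that the lift is again an involution.

## 1. Introduction

### The theorem

Cohomology has complex coefficients, and $H_A^*=H^*(BA)$. All cohomology rings below vanish in odd degrees and are graded by half the degree. An involution may be the identity. The *coinvariant ring* of an involution $\iota$ of a commutative ring $R$ is $R_\iota=R/(f-\iota f: f\in R)$.

Let $G$ be a connected complex semisimple group of adjoint type, $\mathfrak g$ its Lie algebra, and $\check{\mathfrak g}$ the Langlands dual Lie algebra. (In [E1], our $G$ and $\check{\mathfrak g}$ are called $G^\vee$ and $\mathfrak g$.) Let $\lambda$ be a minuscule weight of $\check{\mathfrak g}$, viewed as a cocharacter of $G$. Thus
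$$\alpha(\lambda)\in\{0,\pm1\}\quad\text{for every root $\alpha$ of $G$.}$$
We allow $\lambda$ to vanish on some simple factors. Let $P\subset G$ be the parabolic subgroup defined by $\lambda$. The Kirillov algebra and its base ring are
$$\mathcal C=(S(\check{\mathfrak g})\otimes \operatorname{End}V^\lambda)^{\check{\mathfrak g}},\qquad \mathcal S=S(\check{\mathfrak g})^{\check{\mathfrak g}}.$$
Following Panyushev [P, Thm. 2.6] and Hausel [Ha], the inclusion $\mathcal S\to\mathcal C$ is identified with the structure map $H_G^*\to H_G^*(G/P)$. This identification is part of the setting of the theorem, since it is used to define the involutions.

A *real structure* is an antiholomorphic involutive automorphism $\sigma$ of $G$. Two real structures are in the same *inner class* if they differ by an inner automorphism. A real structure is *quasi-compact* if its Cartan involution preserves a pinning.

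For an antiholomorphic automorphism $\sigma$, put $(\sigma_*\lambda)(z)=\sigma(\lambda(\bar z))$. If $\sigma$ is a real structure and $\sigma_*\lambda=s\lambda s^{-1}$ with $s\in G$, then $\sigma$ acts on $G/P$ by $gP\mapsto\sigma(g)sP$. This gives compatible involutions $\sigma^*$ of $\mathcal S$ and $\mathcal C$. They depend only on the inner class, because conjugation by an element of $G$, paired with translation by that element, acts trivially on equivariant cohomology.

**Theorem** (Elkner [E1, Thm. 1.1]). *Let $\mathfrak S$ be an inner class of real structures of $G$ which fix the $G$-orbit of $\lambda$. Then $\mathfrak S$ contains a real structure $\sigma$ with $\sigma_*\lambda=\lambda$, and a quasi-compact real structure $\sigma_0$, such that restriction induces isomorphisms*
$$\mathcal C_{\sigma^*}\cong H^*_{G^\sigma}(G^\sigma/P^\sigma),\qquad \mathcal S_{\sigma^*}\cong H^*_{G^{\sigma_0}}.$$
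*There is a canonical injection $\varphi\colon H^*_{G^{\sigma_0}}\to H^*_{G^\sigma}$, namely the unique homomorphism of $H_G^*$-algebras. The following diagram, whose vertical arrows are the structure maps, commutes:*
$$
\begin{array}{ccccc}
\mathcal C_{\sigma^*}&&\xrightarrow{\qquad\cong\qquad}&&H^*_{G^\sigma}(G^\sigma/P^\sigma)\\
\uparrow&&&&\uparrow\\
\mathcal S_{\sigma^*}&\xrightarrow{\ \cong\ }&H^*_{G^{\sigma_0}}&\xrightarrow{\ \varphi\ }&H^*_{G^\sigma}.
\end{array}
$$

### Previous work

Such coinvariant rings were studied for Higgs bundles by González and Hausel [GH]. The only proof of the theorem that I know is in [E1]. The sequel [E2, Thm. C.2] treats all dominant weights, but it describes only the torsion-free quotient of the coinvariant ring and excludes factors $\mathfrak{sl}_{2n+1}(\mathbb R)$. That result therefore does not contain the theorem above.

The proof in [E1] looks for a $\sigma$ that is quasi-compact on the Levi factor of $P$. Such a $\sigma$ does not always exist, and the proof splits into three cases: simple groups not of type $A_{2n}$, type $A_{2n}$, and two exchanged factors.

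### What is new

We keep Elkner's passage to invariant polynomials and his use of pinned involutions. We replace quasi-compactness on the Levi factor by a weaker condition: the elements of its Weyl group that are fixed by the involution should have fixed representatives. Lemma 1 shows that this suffices. Lemma 2, the main new step, achieves it for every semisimple $G$ by a single construction.

| Step | In [E1] | Here |
|---|---|---|
| Existence of $\sigma$ | A principal $\mathfrak{sl}_2$ of the Levi factor and parity of the Coxeter number, or tables of Satake diagrams | The isomorphism theorem and the one-line identity (3) |
| Type $A_{2n}$ | Explicit computation of invariant rings | No separate argument |
| Coinvariant rings | Kostant sections, structure of fixed subalgebras, component groups | Weyl group invariants and Tits representatives |
| The injection $\varphi$ | Gantmacher normal forms and a comparison of two root systems | Immediate from Lemma 1 |

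No result of [E1] or [E2] is used. The classical inputs are stated in §2.

## 2. Notation and classical facts

Let $K$ be a compact Lie group with Lie algebra $\mathfrak k$.

**(A) Chern–Weil** [D, Ch. 8]. There is an isomorphism $H_K^*\cong\mathbb C[\mathfrak k_{\mathbb C}]^K$, natural in $K$. The group $K$ need not be connected.

**(B) Chevalley** [D, Ch. 8], [H2, §§3.5, 3.13]. Let $K$ be connected, with maximal torus $T$, Weyl group $W$, and $\mathfrak h=\operatorname{Lie}(T)_{\mathbb C}$. Restriction gives $\mathbb C[\mathfrak k_{\mathbb C}]^K\cong\mathbb C[\mathfrak h]^W$. This is a polynomial ring on $\dim\mathfrak h$ homogeneous generators. If $x\in\mathfrak h$ is *regular*, meaning that no root vanishes on it, then its stabiliser in $W$ is trivial and the differentials of the generators at $x$ form a basis of $\mathfrak h^*$.

Given an involution $a$ of $\mathfrak h$ that permutes the roots, call a root $\beta$ *real* if $a\beta=-\beta$. Equivalently, $\beta$ vanishes on the fixed subspace $\mathfrak h^a$. So there is no real root exactly when $\mathfrak h^a$ contains a regular element.

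Now fix a maximal compact subgroup $U\subset G$ and a maximal torus $T\subset U$ with $\lambda(S^1)\subset T$. Except in §3, the symbols $\mathfrak h$ and $W$ refer to this pair, and $\Phi$ is its root system. We regard $\lambda$ as an element of $\mathfrak h_{\mathbb R}=i\operatorname{Lie}(T)$. The centraliser $U_\lambda$ of $\lambda$ in $U$ is connected. Its root system is $\Phi_\lambda=\{\alpha\in\Phi:\alpha(\lambda)=0\}$, and its Weyl group $W_\lambda$ fixes $\lambda$.

Let $\tau$ be the real structure with $G^\tau=U$. Then $\tau_*\lambda=-\lambda$. For each $\alpha\in\Phi$ choose $e_\alpha\in\mathfrak g_\alpha$, scaled so that $f_\alpha=-\tau e_\alpha$ satisfies $[e_\alpha,f_\alpha]=\alpha^\vee$. Let $\Pi$ be any base of $\Phi$.

**(C) The isomorphism theorem** [H1, §14.2], [B, Ch. VIII, §5]. For each $a\in\operatorname{Aut}(\Phi)$, not necessarily preserving $\Pi$, there is a unique holomorphic automorphism $\theta$ of $G$ that acts as $a$ on $\mathfrak h$ and satisfies
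$$\theta e_\alpha=e_{a\alpha}\qquad(\alpha\in\Pi).$$
We call $\theta$ the *$\Pi$-lift* of $a$. Lifting induces an isomorphism $\operatorname{Aut}(\Phi)/W\cong\operatorname{Out}(G)$ that does not depend on $\Pi$.

Our scaling forces $\theta f_\alpha=f_{a\alpha}$ for $\alpha\in\Pi$. Hence $\theta$ commutes with $\tau$ on generators of $\mathfrak g$, and so everywhere. In particular it preserves $U$ and $T$.

**(D) Tits representatives** [T], [S2, §9.3]. For $\alpha\in\Pi$ put $n_\alpha=\exp\frac\pi2(e_\alpha-f_\alpha)\in U$. If $w=s_{\alpha_1}\cdots s_{\alpha_m}$ is a reduced expression, then $n_w=n_{\alpha_1}\cdots n_{\alpha_m}$ represents $w$ and does not depend on the expression.

Suppose that $a$ preserves a subset $J\subset\Pi$, and let $W_J=\langle s_\alpha:\alpha\in J\rangle$. Then $a$ permutes the reduced words of $W_J$, and its $\Pi$-lift $\theta$ sends $n_\alpha$ to $n_{a\alpha}$ for $\alpha\in J$. Therefore
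$$\theta(n_w)=n_{awa^{-1}}\qquad(w\in W_J).\tag{1}$$

## 3. Restriction to a fixed subgroup

**Lemma 1.** *Let $\theta$ be an involution of a compact connected Lie group $K$, and let*
$$\rho\colon (H_K^*)_{\theta}\to H^*_{K^\theta}$$
*be induced by restriction.*

*(a) The map $\rho$ is injective.*

*(b) Suppose that $K$ has a $\theta$-stable maximal torus without real roots, such that every Weyl group element commuting with $\theta$ has a representative in $K^\theta$. Then $\rho$ is bijective.*

*Proof.* A $\theta$-stable maximal torus without real roots always exists. Indeed, let $\mathfrak s$ be maximal abelian in $\mathfrak k^\theta$. Its centraliser in $\mathfrak k$ has the form $\mathfrak t=\mathfrak s\oplus\mathfrak q$, with $\theta=-1$ on $\mathfrak q$. Then $[\mathfrak t,\mathfrak t]\subset\mathfrak s$ is central in the reductive algebra $\mathfrak t$, so it is zero. Thus $\mathfrak t$ is maximal abelian, and no root vanishes on $\mathfrak s$.

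Fix any such torus, taking the given one in case (b). Let $\mathfrak t$ be its Lie algebra, $\mathfrak h=\mathfrak t_{\mathbb C}$, and $W^\theta$ the centraliser of $\theta$ in the Weyl group $W$. We claim that restriction is an isomorphism
$$(\mathbb C[\mathfrak h]^W)_\theta\xrightarrow{\ \cong\ }\mathbb C[\mathfrak h^\theta]^{W^\theta}.\tag{2}$$
This belongs to Springer's theory of regular elements [S1, §6]. We include a proof.

Choose homogeneous generators $p_1,\dots,p_r$ of $\mathbb C[\mathfrak h]^W$, where $r=\dim\mathfrak h$, such that
$$p_i\circ\theta=p_i\quad(i\le k),\qquad p_i\circ\theta=-p_i\quad(i>k).$$
To find them, take an eigenbasis of a graded $\theta$-stable complement to $I^2$ in the ideal $I$ of invariants vanishing at $0$. The left side of (2) is then the polynomial ring $\mathbb C[p_1,\dots,p_k]$. So we must show that
$$F=(p_1,\dots,p_k)\colon\ \mathfrak h^\theta/W^\theta\to\mathbb C^k$$
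is an isomorphism.

- *$F$ is finite.* The ring $\mathbb C[\mathfrak h]$ is finite over $\mathbb C[p_1,\dots,p_r]$, and $p_{k+1},\dots,p_r$ vanish on $\mathfrak h^\theta$.
- *$F$ is surjective.* At a regular point of $\mathfrak h^\theta$, the $dp_i$ form a basis of $\mathfrak h^*$ consisting of $\theta$-eigenvectors, with the same signs as the $p_i$. Hence $\dim\mathfrak h^\theta=k$, and the finite map $F$ is onto.
- *$F$ is generically injective.* Let $x,y\in\mathfrak h^\theta$ be regular with $F(x)=F(y)$. All the $p_i$ agree at $x$ and $y$, so $y=wx$ for some $w\in W$. Applying $\theta$ gives $(\theta w\theta^{-1})x=wx$. Since $x$ is regular, $w\in W^\theta$.

Thus $F$ is finite and birational. Since $\mathbb C^k$ is normal, $F$ is an isomorphism. This proves (2).

By (A), (B) and (2), the composite of restrictions
$$(H_K^*)_\theta\xrightarrow{\ \rho\ }H^*_{K^\theta}=\mathbb C[\mathfrak k^\theta_{\mathbb C}]^{K^\theta}\xrightarrow{\ j\ }\mathbb C[\mathfrak h^\theta]$$
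is injective, with image $\mathbb C[\mathfrak h^\theta]^{W^\theta}$. This gives (a).

As no root is real, the centraliser of $\mathfrak t^\theta$ in $\mathfrak k$ is $\mathfrak t$. So $\mathfrak t^\theta$ is maximal abelian in $\mathfrak k^\theta$ and meets every adjoint orbit of $K^\theta$. Hence $j$ is injective. Under the hypothesis of (b), the image of $j$ lies in $\mathbb C[\mathfrak h^\theta]^{W^\theta}$, which is the image of $j\rho$. So $\rho$ is surjective. ∎

## 4. Construction of the involution

**Lemma 2.** *Let $\mathfrak S$ be as in the theorem. There are an involution $a\in\operatorname{Aut}(\Phi)$ and a base $\Pi$ such that, with $\theta$ the $\Pi$-lift of $a$:*

*(i) $a\lambda=-\lambda$, and no root in $\Phi_\lambda$ is real;*

*(ii) $\theta^2=1$ and $\theta\tau\in\mathfrak S$;*

*(iii) every $w\in W_\lambda$ commuting with $a$ has a representative in $U_\lambda^\theta$.*

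*Proof.* **Step 1: the choice of $a$.** Take $\sigma_1\in\mathfrak S$. By (C), the outer class of $\sigma_1\tau$ corresponds to a coset $\Omega\in\operatorname{Aut}(\Phi)/W$. Any lift $\theta$ of any $a\in\Omega$ satisfies $\theta\tau=\operatorname{Int}(g)\sigma_1$ for some $g\in G$. This has three consequences.

- The automorphism $\theta^2=(\theta\tau)^2$ is inner, so $a^2\in W$.
- The cocharacter $-a\lambda=(\theta\tau)_*\lambda$ is conjugate to $\lambda$ under $G$, hence under $W$.
- If $\theta^2=1$, then $\theta\tau\in\mathfrak S$.

We can therefore choose $a\in\Omega$ with $a\lambda=-\lambda$. This $a$ preserves $\Phi_\lambda$. Multiplying it by an element of $W_\lambda$, we arrange that it also preserves a positive system $\Phi_\lambda^+$. Then $a^2\in W$ preserves the positive system $\Phi_\lambda^+\cup\{\alpha:\alpha(\lambda)>0\}$ of $\Phi$, so $a^2=1$. Since $a$ preserves $\Phi_\lambda^+$, no root in $\Phi_\lambda$ is real. This proves (i).

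**Step 2: the choice of $\Pi$.** Let $\mu\in\mathfrak h_{\mathbb R}$ be the sum of the components of $\lambda$ in those simple factors of $\mathfrak g$ that have a real root. These factors are $a$-stable, so $a\mu=-\mu$. Hence
$$\Psi=\{\alpha\in\Phi:\alpha(\mu)=0\}$$
is an $a$-stable root system containing $\Phi_\lambda$. It contains no real root, because a real root $\beta$ has $\beta(\mu)=\beta(\lambda)\ne0$ by (i). So there is an $x\in\mathfrak h_{\mathbb R}^a$ on which no root in $\Psi$ vanishes.

Let $\Pi$ be the base of $\Phi$ for which $\mu+\varepsilon x$ is dominant, for small $\varepsilon>0$. Then $\mu$ is dominant, and $J=\Pi\cap\Psi$ is the base of $\Psi$ for which $x$ is dominant. As $ax=x$, we have $aJ=J$. Let $\theta$ be the $\Pi$-lift of $a$.

**Step 3: $\theta$ is an involution.** The automorphism $\theta^2$ fixes $\mathfrak h$ pointwise. It therefore acts on each $\mathfrak g_\alpha$ by a scalar $\chi(\alpha)$, where $\chi$ is a character of the root lattice. For $\alpha\in J$ we have $\theta^2e_\alpha=\theta e_{a\alpha}=e_\alpha$. So $\chi=1$ on $J$.

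Also $\chi(\beta)=1$ for every real root $\beta$. Indeed, $\theta e_\beta$ spans $\mathfrak g_{-\beta}$, and the Killing form $\kappa$ is symmetric and $\theta$-invariant, so
$$0\ne\kappa(e_\beta,\theta e_\beta)=\kappa(\theta e_\beta,\theta^2e_\beta)=\chi(\beta)\,\kappa(e_\beta,\theta e_\beta).\tag{3}$$

Now let $\gamma\in\Pi\setminus J$. By the definition of $\mu$, the simple factor containing $\gamma$ has a real root $\beta$, which we take to be positive. On this factor $\lambda$ equals $\mu$, so it is dominant. The highest root of the factor involves all its simple roots, and takes a value at most $1$ on $\lambda$ because $\lambda$ is minuscule. So $\gamma$ is the only simple root of the factor outside $J$, and $\gamma(\lambda)=1$.

By (i), $\beta(\lambda)=1$ as well. Hence $\beta\in\gamma+\mathbb ZJ$, and $\chi(\gamma)=\chi(\beta)=1$. Thus $\chi=1$ on $\Pi$ and $\theta^2=1$. With Step 1, this proves (ii).

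**Step 4: fixed representatives.** Let $w\in W_\lambda$ commute with $a$. Since $\Phi_\lambda\subset\Psi$, we have $w\in W_J$, and (1) gives $\theta(n_w)=n_w$. Since $w$ fixes $\lambda$, its representative $n_w$ lies in $U_\lambda$. This proves (iii). ∎

## 5. Proof of the theorem

**The real structure $\sigma$.** Take $a$, $\Pi$ and $\theta$ from Lemma 2, and put $\sigma=\theta\tau\in\mathfrak S$. Then $\sigma_*\lambda=-a\lambda=\lambda$. So $\sigma$ preserves $P$ and acts on $G/P$ by $gP\mapsto\sigma(g)P$. Restriction gives a commutative square
$$
\begin{array}{ccc}
\mathcal C_{\sigma^*}&\xrightarrow{\ \rho_\lambda\ }&H^*_{G^\sigma}(G^\sigma/P^\sigma)\\
\uparrow&&\uparrow\\
\mathcal S_{\sigma^*}&\xrightarrow{\ \rho\ }&H^*_{G^\sigma}.
\end{array}\tag{4}
$$

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $P$. The polar and Levi decompositions give $\sigma$-equivariant diffeomorphisms
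$$G\cong U\times i\operatorname{Lie}(U),\qquad P\cong U_\lambda\times i\operatorname{Lie}(U_\lambda)\times\mathfrak n.$$
Here $\sigma$ acts as $\theta$ on the compact factors and real-linearly on the others. So the inclusions
$$U\subset G,\qquad U^\theta\subset G^\sigma,\qquad U_\lambda\subset P,\qquad U_\lambda^\theta\subset P^\sigma$$
are homotopy equivalences. We also have the natural identifications $H_G^*(G/P)=H_P^*$ and $H^*_{G^\sigma}(G^\sigma/P^\sigma)=H^*_{P^\sigma}$. Therefore $\rho$ and $\rho_\lambda$ are the maps of Lemma 1 for $(U,\theta)$ and $(U_\lambda,\theta)$.

By Lemma 1(a), $\rho$ is injective. By Lemma 1(b) and Lemma 2(i), (iii), $\rho_\lambda$ is an isomorphism.

**The real structure $\sigma_0$.** Let $a_0$ be the element of $Wa$ that preserves $\Pi$. Then $a_0^2\in W$ preserves $\Pi$, so $a_0^2=1$. The $\Pi$-lift $\theta_0$ of $a_0$ is thus an involution preserving the pinning $(e_\alpha)_{\alpha\in\Pi}$, and it has the same outer class as $\theta$. Hence $\sigma_0=\theta_0\tau$ is a quasi-compact member of $\mathfrak S$. In particular $\sigma_0^*=\sigma^*$.

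Since $a_0$ preserves $\Pi$, it has no real root. By (1) with $J=\Pi$, every element of $W$ commuting with $a_0$ has a representative in $U^{\theta_0}$. As above, $U^{\theta_0}\subset G^{\sigma_0}$ is a homotopy equivalence. So Lemma 1(b) shows that restriction is an isomorphism
$$\rho_0\colon\mathcal S_{\sigma^*}\xrightarrow{\ \cong\ }H^*_{G^{\sigma_0}}.$$

**The injection.** Put $\varphi=\rho\circ\rho_0^{-1}$. This is an injective homomorphism of $H_G^*$-algebras. There is no other homomorphism of $H_G^*$-algebras between these rings, because $H_G^*\to H^*_{G^{\sigma_0}}$ is surjective. Substituting $\rho=\varphi\rho_0$ in (4) gives the diagram of the theorem. ∎

The injection constructed in [E1] also commutes with restriction from $H_G^*$, so it is characterised by the same property.

## 6. Two complements

Neither remark is needed for the proof.

**Why type $A_{2n}$ is no longer exceptional.** Take $G=\mathrm{PGL}_m$, the split inner class, and $\lambda=(1^k,0^{m-k})$. Then $a=-w$, where the permutation $w$ reverses each of the two blocks. A root $\epsilon_i-\epsilon_j$ is real exactly when $w$ fixes both $i$ and $j$. So a real root exists exactly when $k$ and $m-k$ are both odd. For odd $m$ there is none, and $\theta$ preserves a pinning of the whole of $G$. It need not preserve a pinning of the Levi factor, but the Levi factor inherits the fixed Weyl representatives from $G$.

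**Freeness.** The construction also gives the dichotomy "free or non-injective" of [E1, Thm. 1.2]. By the proof of (2), $\mathcal S_{\sigma^*}$ and $\mathcal C_{\sigma^*}$ are graded polynomial rings, embedded by restriction in $\mathbb C[\mathfrak h^{a_0}]$ and $\mathbb C[\mathfrak h^a]$ respectively. The map $\mathcal S_{\sigma^*}\to\mathcal C_{\sigma^*}$ is finite, since $\mathbb C[\mathfrak h]^{W_\lambda}$ is finite over $\mathbb C[\mathfrak h]^W$.

- If $a$ has no real root, then $J=\Pi$, so $a=a_0$ and $\sigma=\sigma_0$. The map is a finite inclusion of graded polynomial rings, so $\mathcal C_{\sigma^*}$ is a free module over $\mathcal S_{\sigma^*}$.
- If $a$ has a real root, then the discriminant $\prod_{\alpha\in\Phi}\alpha$ vanishes on $\mathfrak h^a$ but not on $\mathfrak h^{a_0}$. It gives a nonzero element of the kernel.
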